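\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\near}{\mathrm{near}}
\newcommand{\far}{\mathrm{far}}
\newcommand{\one}{\mathbf 1}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{Generation of arbitrary hyperbolic attractors\\ by planar fractional differential equations}
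\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that autonomous fractional differential equations (FDEs) in the plane can be chaotic, for every Caputo order $\alpha\in(0,1)$. Every smooth map of a cube of any dimension into its interior is, up to an arbitrarily $C^1$-small memory term, the return map of such an equation. Consequently, a suspension of any hyperbolic strange attractor occurs robustly in a planar FDE with polynomial right-hand side. It attracts an open set of initial values, all of which have a positive Lyapunov exponent. Thus the least dimension in which an autonomous FDE can be chaotic is two, and the total order of a chaotic system can be arbitrarily small.
\end{abstract}

\section{Introduction}

A basic aim of the qualitative theory of fractional differential equations (FDEs) is to find out which dynamical systems they generate. We study this question for the autonomous equation
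\begin{equation}\label{main}
{}^{C\!}D_{0+}^\alpha x(t)=f(x(t)),\qquad x(0)=x_0\in\R^d,
\end{equation}
with the Caputo derivative of order $\alpha\in(0,1)$ and a vector field $f$ of class $C^2$.

For $d=1$ the answer is much the same as for ordinary differential equations. Cong and Tuan \cite{CT} showed that different solutions never meet. Moreover, solutions are monotone \cite{FLLX}, so the bounded ones converge. Doan and Kloeden \cite{DK2} proved convergence to equilibria for a class of triangular systems. For $d=2$, however, Cong and Tuan found solutions which do meet. The geometric reason behind the Poincar\'e--Bendixson theorem is therefore missing, and one would like to know what, if anything, restricts the dynamics of a planar FDE.

Chaos in FDEs has been observed numerically since the work of Hartley, Lorenzo and Qammer \cite{HLQ} and of Grigorenko and Grigorenko \cite{GG}; see the survey \cite{Ta}. A recurring problem is how small the dimension and the total order (the sum of the orders of the equations) of a chaotic system can be. Edelman \cite{Ed} pointed out that no proof excludes chaos for total order below two. Deshpande and Daftardar-Gejji \cite{DD} conjectured, as a fractional version of the Poincar\'e--Bendixson theorem, that chaos is impossible when the total order is at most two. Bhalekar and Patil \cite[Section VII]{BP} asked whether an autonomous planar FDE can be chaotic. The rigorous theory provides a semiflow on a function space and results on its attractors \cite{DK1,Kl}. We know of no earlier proof of chaos for \eqref{main} in any dimension.

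We answer the question affirmatively and disprove the conjecture. In fact, for each $\alpha\in(0,1)$, planar FDEs reproduce any smooth discrete dynamical system on a cube of any dimension, with an arbitrarily small $C^1$ error (Theorem~\ref{universal}). Hyperbolic attractors are reproduced exactly, up to topological conjugacy and suspension, by polynomial vector fields (Theorem~\ref{chaos}). These results concern the initial value problem \eqref{main} itself, with its full memory: on an open set of initial values the solutions are bounded, depend sensitively on $x_0$ and have a positive Lyapunov exponent. The limit set of almost every one of them can be a manifold of arbitrarily large dimension (Corollary~\ref{cor}).

The construction uses a periodic orbit as a clock and the memory as storage. At finitely many points of the orbit, the vector field reads the normal displacement of the solution and responds with a short oscillating force along the tangent. The memory of this force produces prescribed displacements at the following points. In this way the equation simulates a recurrent neural network with arbitrary weights.

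Several ideas come from elsewhere. Our Lemma~\ref{runge} is a version of the approximation property of nonlocal operators found by Dipierro, Savin and Valdinoci \cite{DSV} and, for the Caputo derivative, by Bucur \cite{Bu}. We prove it by duality, as Ghosh, Salo and Uhlmann \cite{GSU} did for the fractional Laplacian. The strategy of realizing arbitrary dynamics approximately and then using structural stability was developed for parabolic equations by Pol\'a\v cik \cite{Po}, and with neural networks by Vakulenko \cite{Va}. Periodic limit regimes of FDEs are studied through the equation on the whole line in \cite{Ha}. The particular difficulties here are that we have only one vector field on $\R^2$ at our disposal, and that the initial history cannot be chosen.

Section~\ref{s.pre} contains preliminaries. In Section~\ref{s.lin} we construct periodic orbits with a prescribed linear response. In Section~\ref{s.steer} we lead solutions of \eqref{main} to these orbits. Section~\ref{s.univ} proves the universality theorem, and Section~\ref{s.chaos} treats strange attractors.

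\section{Preliminaries}\label{s.pre}

From now on $d=2$ and $\alpha\in(0,1)$ is fixed. We identify $\R^2$ with $\C$ and write $x=x^1e_1+x^2e_2$. For bounded Borel functions and bounded sequences, $\|\cdot\|$ is the supremum norm.

\subsection{Integral form and limit sets}

Let $E(t)=E_\alpha(-t^\alpha)$ and $k(t)=-E'(t)=t^{\alpha-1}E_{\alpha,\alpha}(-t^\alpha)$, where $E_\alpha$ and $E_{\alpha,\alpha}$ are Mittag-Leffler functions. The Laplace transform of $k$ is $\hat k(s)=1/(1+s^\alpha)$, and
\begin{equation}\label{spec}
k(t)=\int_0^\infty e^{-\lambda t}g_\alpha(\lambda)\,d\lambda,\qquad
g_\alpha(\lambda)=\frac1\pi\,\frac{\lambda^\alpha\sin\alpha\pi}{\lambda^{2\alpha}+2\lambda^\alpha\cos\alpha\pi+1}>0;
\end{equation}
see \cite{GKMR}. Hence $k$ is positive and decreasing, $\int_0^\infty k=1$, and
\begin{equation}\label{kest}
t^l|k^{(l)}(t)|\le C_l\bar k(t),\qquad \bar k(t):=\min(t^{\alpha-1},t^{-\alpha-1}).
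\end{equation}
The power series gives $k^{(l)}(t)\sim t^{\alpha-1-l}/\Gamma(\alpha-l)$ as $t\to0$.

We always write $h(x)=f(x)+x$. By the variation of constants formula \cite{CT,Di}, problem \eqref{main} is equivalent to
\begin{equation}\label{voc}
x(t)=E(t)x_0+\int_0^tk(t-\tau)h(x(\tau))\,d\tau .
\end{equation}
We use the standard facts that the solution $x(t,x_0)$ is unique, is $C^1$ in $t>0$ and $C^2$ in $x_0$, and that on compact time intervals it depends continuously on $f\in C^2$, together with its $x_0$-derivatives \cite{GLS,MF}.

Put $Ku(t)=\int_{-\infty}^tk(t-\tau)u(\tau)\,d\tau$. An \emph{entire solution} is a bounded continuous function $x:\R\to\R^2$ with $x=Kh(x)$. This is the FDE with lower terminal $-\infty$. We give the set of entire solutions the topology of locally uniform convergence. Time translations define a flow on it.

\begin{definition}
The \emph{limit set} $\omega(x_0)$ of a bounded solution of \eqref{main} is the set of all locally uniform limits of $x(t_j+\cdot\,,x_0)$ with $t_j\to\infty$.
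\end{definition}

By \eqref{voc}, a bounded solution is uniformly continuous, and $\omega(x_0)$ is a nonempty compact invariant set of entire solutions.

Following \cite{DK1}, we define the \emph{state at time $T$} to be the function
\[
\Xi(x_0)(t)=E(T+t)x_0+\int_0^Tk(T+t-\tau)h(x(\tau,x_0))\,d\tau,\qquad t>0 .
\]
It determines the future, since
\begin{equation}\label{restart}
x(T+t)=\Xi(x_0)(t)+\int_0^tk(t-\tau)h(x(T+\tau))\,d\tau .
\end{equation}
We measure states in the space $\cZ$ of $C^3$ functions on $(0,\infty)$ with finite norm $\|\zeta\|_\cZ=\sup_t\sum_{l\le3}t^l|\zeta^{(l)}(t)|$. By \eqref{kest},
\begin{equation}\label{Zest}
\Big\|\int_0^\infty k(\cdot+\tau)u(\tau)\,d\tau\Big\|_\cZ\le C\int_0^\infty\bar k(\tau)|u(\tau)|\,d\tau .
\end{equation}
In particular $\Xi$ is a $C^2$ map into $\cZ$, which depends continuously on $f\in C^2$.

\subsection{An approximation lemma}

For $\ell>0$ let $\cZ_\ell$ be the Banach space of real $C^3$ functions $\xi$ on $[\ell,\infty)$ for which $\sum_{l\le3}t^{1+\alpha/2+l}|\xi^{(l)}(t)|$ tends to zero at infinity. The norm is the supremum of this sum.

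\begin{lemma}\label{runge}
For $\mu\in\cZ_\ell^*$, the function $\Psi_\mu(\tau)=\mu(k(\cdot-\tau))$ is real analytic on $(-\infty,\ell)$, and it vanishes identically only if $\mu=0$. The functions $k^{(l)}$, $l\ge0$, span a dense subspace of $\cZ_\ell$.
\end{lemma}

\begin{proof}
We have $\mu(\xi)=\sum_{l\le3}\int t^{1+\alpha/2+l}\xi^{(l)}\,d\mu_l$ with finite measures $\mu_l$. By \eqref{spec}, \eqref{kest} and Fubini's theorem,
\[
\Psi_\mu(\tau)=\int_0^\infty e^{\lambda\tau}g_\alpha(\lambda)\,\mu(e^{-\lambda\,\cdot})\,d\lambda ,
\]
and the integral converges absolutely for $\tau<\ell$. So $\Psi_\mu$ is analytic. If $\Psi_\mu=0$, then $\mu(e^{-\lambda\,\cdot})=0$ for all $\lambda>0$. Thus $\mu$, viewed as a tempered distribution supported in $[\ell,\infty)$, has zero Laplace transform. It therefore vanishes on the restrictions of test functions, which are dense in $\cZ_\ell$. The last assertion follows from the Hahn--Banach theorem, because $\Psi_\mu^{(l)}(0)=(-1)^l\mu(k^{(l)})$.
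\end{proof}

\subsection{Changes of time}

Solutions near a periodic orbit drift in phase, and we absorb this drift in a change of time. We regard $p\in\ell^\infty(\Z)$ as the step function equal to $p_m$ on $(m-1,m]$. For $\|p\|<1/2$ put
\[
t_p(\theta)=\theta+\int_0^\theta p,\qquad
K_pu(\theta)=\int_{-\infty}^\theta k\big(t_p(\theta)-t_p(\tau)\big)u(\tau)(1+p(\tau))\,d\tau .
\]
Then $(Ku)\circ t_p=K_p(u\circ t_p)$. The $l$-th derivative of the kernel with respect to $p$ is bounded by $C_l\bar k(\theta-\tau)$. Hence $p\mapsto K_p$ is smooth in the operator norm on bounded functions. For a bounded function $H$ define
\begin{equation}\label{Pi}
\Pi_Hp(\theta):=\frac{d}{d\eps}K_{\eps p}H(\theta)\Big|_{\eps=0}
=\int_{-\infty}^\theta\Big[k'(\theta-\tau)\int_\tau^\theta p+k(\theta-\tau)p(\tau)\Big]H(\tau)\,d\tau .
\end{equation}
We have $\|\Pi_H\|\le C\|H\|$. Since $K_p1=1$, adding a constant to $H$ does not change $\Pi_H$.

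A map between spaces of functions on $\R$ is \emph{causal} if, for each integer $m$, its output on $(-\infty,m]$ depends only on its input on $(-\infty,m]$. Compositions and limits of causal maps are causal. In particular this applies to Neumann series and to solution maps obtained from the contraction principle.

\section{A planar periodic orbit can have an arbitrary linear response}\label{s.lin}

\subsection{Stable loops}

Let $\gamma_0(\theta)=e^{2\pi i\theta}$. Let $\cY$ be the Banach space of pairs $(y,p)$, where $y:\R\to\R^2$ is a bounded Borel function and $p\in\ell^\infty(\Z)$.

\begin{definition}
A \emph{loop} is a pair of smooth $1$-periodic functions $H:\R\to\R^2$ and $B:\R\to\R^{2\times2}$ such that $\gamma:=KH$ satisfies
\[
\|\gamma-\gamma_0\|_{C^1}<1/10,\qquad B\dot\gamma=\dot H .
\]
The loop is \emph{stable} if the operator
\[
L(y,p)=\big(y-KBy-\Pi_Hp,\ (\Im y(m))_{m\in\Z}\big)
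\]
has a bounded causal inverse on $\cY$.
\end{definition}

For any loop, $x=(1+r)\gamma(\theta)$ defines smooth coordinates $(\theta,r)\in\R/\Z\times(-1,\infty)$ on $\R^2\setminus\{0\}$. The vector field $h=H(\theta)+rB(\theta)\gamma(\theta)$ satisfies $h(\gamma)=H$ and $Dh(\gamma)=B$. So $\gamma$ is a periodic entire solution, and $L$ is the linearization at $\gamma$ together with a phase condition. The differential of $r$ at $\gamma(\theta)$ is
\[
\nu(\theta)y=\det(y,\dot\gamma(\theta))/\det(\gamma(\theta),\dot\gamma(\theta)).
\]
Stability persists under perturbations of $L$ that are small in norm.

\begin{lemma}\label{circle}
There is a stable loop $(H_0,B_0)$ with $KH_0=\gamma_0$.
\end{lemma}

\begin{proof}
We use the Paley--Wiener theorem \cite[Chapter 2]{GLS}: if $g\in L^1(\R_+)$ and $1+\hat g\ne0$ on $\{\Re s\ge0\}$, then $\delta_0+g$ has a convolution inverse in $\delta_0+L^1(\R_+)$.

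Put $c=1+(2\pi i)^\alpha$. For $t>0$ let $\tilde k(t)=e^{-2\pi it}k(t)$, $k_1(t)=c\int_t^\infty\tilde k$ and $\mathsf e(t)=e^{-t}$. Then $k_1(0)=1$, and integration by parts gives $|k_1|\le Ck$. The measure $M=\delta_0-c\tilde k+k_1$ has the transform
\[
\hat M(s)=(1+s)\hat k_1(s)=\frac{1+s}{s}\cdot\frac{(s+2\pi i)^\alpha-(2\pi i)^\alpha}{1+(s+2\pi i)^\alpha}.
\]
This has no zero in $\{\Re s\ge0\}$, the point $s=0$ included. So $M$ is invertible. Also $M*\mathsf e=k_1$ and $M*(\delta_0-\mathsf e)=\delta_0-c\tilde k$. Choose $c'\in\C$ so that $k_2=c'M^{-1}*\tilde k$ has integral $1$. For small $\kappa>0$ set
\[
H_0=c\gamma_0,\qquad B_0y=cy-\kappa c'\gamma_0\Re(\overline{\gamma_0}\,y).
\]
This is a loop with $KH_0=\gamma_0$.

For finitely supported $p$ and $\phi(\theta)=\int_0^\theta p$, differentiating the identity $K_{\eps p}H_0=(K(H_0\circ t_{\eps p}^{-1}))\circ t_{\eps p}$ gives
\[
\Pi_{H_0}p=\phi\dot\gamma_0-K(\phi\dot H_0)=2\pi i\gamma_0\,(\phi-c\tilde k*\phi)=2\pi i\gamma_0\,(k_1*p).
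\]
By dominated convergence the outer terms agree for all bounded $p$. Write $y=\gamma_0w$ and apply $M^{-1}$. The equation $L(y,p)=(\gamma_0g,\beta)$ becomes
\[
w-\mathsf e*w+\kappa k_2*\Re w-2\pi i\,\mathsf e*p=M^{-1}*g,\qquad \Im w(m)=\beta_m .
\]
The real part is a convolution equation for $\Re w$ with symbol $s/(1+s)+\kappa\,\widehat{\Re k_2}(s)$. In $\{\Re s\ge0\}$ the first term has nonnegative real part, and it is bounded away from zero outside any neighbourhood of $0$. The second term has positive real part near $0$. So for small $\kappa$ the symbol has no zero, and $\Re w$ is determined uniquely, boundedly and causally.

The imaginary part now reads $\Im w-\mathsf e*(\Im w+2\pi p)=g_1$ with $g_1$ known. Equivalently, $u=\Im w-g_1$ is bounded and Lipschitz, with $u'=g_1+2\pi p$. The values $u(m)=\beta_m-g_1(m)$ are prescribed. Hence $2\pi p_m=u(m)-u(m-1)-\int_{m-1}^mg_1$. This determines $p$ and $u$ uniquely, boundedly and causally.
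\end{proof}

\subsection{Prescribing the response}

The next proposition is the main step of the paper. It says that an input at the $j$-th of a sequence of short time intervals can be made to produce any prescribed normal displacement $W_{ij}$ at the $i$-th.

\begin{proposition}[Prescribed linear response]\label{linear}
Let $N\ge2$ and $\eta>0$. Let $W_{ij}$, $i,j\in\Z$, be real numbers with $W_{i+N,j+N}=W_{ij}$, and with $W_{ij}=0$ unless $0<i-j<N$. Then there exist
\begin{itemize}
\item a stable loop $(H,B)$;
\item disjoint compact intervals $A_1<\dots<A_N$ in $(0,1)$ and probability densities $\psi_j$ on $A_j$, extended by $A_{j+N}=A_j+1$ and $\psi_{j+N}=\psi_j(\cdot-1)$;
\item a smooth $1$-periodic function $b:\R\to\R^2$ supported in the interior of $A:=\bigcup_{j\in\Z}A_j$, and real functions $\chi_1,\dots,\chi_N\in C_c^\infty(0,1)$,
\end{itemize}
with the following property. For a bounded Borel function $s:A\to\R$ and $q\in\R^N$, let
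\[
L(y,p)=\Big(K(bs)+\sum_{i=1}^Nq_i\chi_ie_1,\ 0\Big).
\]
Put $\bar s_j=\int\psi_js$, and $q_i=0$ for $i\notin\{1,\dots,N\}$. Then
\begin{equation}\label{response}
\Big|\nu(\theta)y(\theta)-\sum_jW_{ij}\bar s_j-q_i\Big|\le\eta\,(\|s\|+\|q\|)\qquad\text{for all }\theta\in A_i,\ i\in\Z .
\end{equation}
\end{proposition}

\begin{proof}
Let $\theta_j=j/(8N)$ for $1\le j\le N$, and $\theta_{j+N}=\theta_j+1$. All choices indexed by $j$ are made for $1\le j\le N$ and extended periodically. We choose, in this order, a length $\ell$, an integer $d_0$, and lengths $\lambda$ and $\rho$.

\medskip\noindent\emph{Step 1: making $B$ vanish near the points $\theta_j$.}
For small $\ell$ take a smooth function $\phi$ with $|\phi'|\le2$ and $\phi(\theta+1)=\phi(\theta)+1$, which is constant on each $[\theta_j-\ell,\theta_j+\ell]$ and is the identity outside the $3\ell$-neighbourhoods of the $\theta_j$. Define $H_1=H_0\circ\phi$ and $\gamma_1=KH_1$, and define $B_1$ by
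\[
B_1\dot\gamma_1=\dot H_1,\qquad B_1\gamma_1=\phi'B_0\gamma_0 .
\]
Then $\|H_1-H_0\|=O(\ell)$ and $\|\gamma_1-\gamma_0\|_{C^1}=O(\ell^\alpha)$. The difference $B_1-B_0$ is bounded, and it is $O(\ell^\alpha)$ outside the $3\ell$-neighbourhoods. So the operator $K(B_1-B_0)$ has norm $O(\ell^\alpha)$.

Put $v_j=\dot\gamma_1(\theta_j)$. Fix $\ell$ so small that $(H_1,B_1)$ is a stable loop, that $\nu_1e_1>1/2$ on each $[\theta_j-\ell,\theta_j+\ell]$, and that $\nu_1(\theta_i)v_j\ne0$ for $0<i-j<N$. This is possible because for the circle the last two quantities are $\cos2\pi\theta$ and $2\pi\sin2\pi(\theta_i-\theta_j)$.

We shall use repeatedly that, for any loop,
\begin{equation}\label{trivial}
L(y,0)=(y,0)\qquad\text{if $By=0$ and $y$ vanishes on $\Z$.}
\end{equation}

\noindent\emph{Step 2: encoding the weights in the memory.}
Choose $\zeta_j\in C_c^\infty(\R)$, supported in $\bigcup_{j<i<j+N}(\theta_i-\ell,\theta_i+\ell)$, with $\zeta_j(\theta_i)\nu_1(\theta_i)v_j=W_{ij}$. For $\bar s\in\ell^\infty$ put $Z\bar s=\sum_j\bar s_j\zeta_jv_j$. By \eqref{trivial}, $L_1^{-1}(Z\bar s,0)=(Z\bar s,0)$.

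By Lemma~\ref{runge}, $\zeta_j(\theta_j+\cdot)$ can be approximated in $\cZ_\ell$ by sums $\sum_{l\le d_0}c_{jl}k^{(l)}$. The weight $t^{-1-\alpha/2}$ is summable, so the operator
\[
\tilde Z\bar s(\theta)=\sum_{j:\ \theta>\theta_j+\ell}\bar s_jv_j\sum_{l\le d_0}c_{jl}k^{(l)}(\theta-\theta_j)
\]
can be made arbitrarily close to $Z$ in norm. We may therefore fix $d_0$, the numbers $c_{jl}$ and $\rho_0>0$ such that
\begin{equation}\label{ideal}
L(y,p)=(\tilde Z\bar s,0)\quad\Longrightarrow\quad
\Big|\nu(\theta)y(\theta)-\sum_jW_{ij}\bar s_j\Big|\le\frac\eta2\|\bar s\|\quad\text{for }|\theta-\theta_i|\le\rho_0
\end{equation}
holds for $(H_1,B_1)$, even with $\eta/4$ in place of $\eta/2$. Put $Q=2d_0+3$ and $P=2Q+1$.

\medskip\noindent\emph{Step 3: flattening the orbit at the points $\theta_j$.}
Choose $\beta_0,\dots,\beta_{P-1}\in C_c^\infty(1,2)$ with $\int\beta_m(t)t^{\alpha-2-l}\,dt=\Gamma(\alpha-1-l)\delta_{lm}$ for $l<P$. For $2\lambda<\ell$ and real unknowns $\xi_{jm}$ let
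\[
H_2(\theta)=H_1(\theta)+\lambda^{1-\alpha}\sum_j\gamma_1(\theta_j)\sum_{m<P}\xi_{jm}\beta_m\Big(\frac{\theta_j-\theta}\lambda\Big),\qquad\gamma_2=KH_2 .
\]
By the asymptotics of $k^{(l+1)}$ at zero,
\[
\lambda^l\gamma_2^{(l+1)}(\theta_j)=\lambda^l\gamma_1^{(l+1)}(\theta_j)+\xi_{jl}\gamma_1(\theta_j)+o(1)\|\xi\|\qquad(l<P,\ \lambda\to0),
\]
where the error is linear in $\xi$. Thus the conditions $\det(\gamma_2^{(l+1)}(\theta_j),v_j)=0$, $l<P$, multiplied by $\lambda^l$, form a linear system for $\xi$ whose matrix tends to an invertible diagonal matrix. Its right-hand side is $O(\lambda)$, because $\det(\dot\gamma_1(\theta_j),v_j)=0$. Hence there is a solution $\xi=O(\lambda)$, and $\|H_2-H_1\|_{C^1}=O(\lambda^{1-\alpha})$.

Define $B_2$ by $B_2\dot\gamma_2=\dot H_2$ and $B_2\gamma_2=B_1\gamma_1$. Then $B_2\to B_1$ and $\nu_2\to\nu_1$ uniformly as $\lambda\to0$. Fix $\lambda$ so small that $(H_2,B_2)$ is stable, satisfies \eqref{ideal}, and has $\nu_2e_1>0$ on $I_j:=[\theta_j-\lambda,\theta_j+\ell]$. Write $H,\gamma,\nu$ for $H_2,\gamma_2,\nu_2$. We have achieved that
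\begin{equation}\label{flat}
H\text{ is constant and }B_2=0\text{ on }I_j,\qquad |\nu(\theta)v_j|\le C|\theta-\theta_j|^P\text{ on }I_j .
\end{equation}

\noindent\emph{Step 4: near and far responses.}
Let $A_j=[\theta_j,\theta_j+2\rho]$ with $2\rho<\min(\rho_0,\ell/2)$. From now on, constants do not depend on $\rho$. For a bounded function $u$ supported in $A$, let $Gu=(\nu y)|_A$, where $L_2(y,p)=(Ku,0)$. Split $Ku=K^\near u+K^\far u$, where
\[
K^\near u=\sum_j\one_{[\theta_j,\theta_j+\ell]}K(u\one_{A_j}),\qquad
K^\far u=\sum_j\one_{(\theta_j+\ell,\infty)}K(u\one_{A_j}),
\]
and split $G=G^\near+G^\far$ accordingly. By \eqref{trivial}, $G^\near u=\nu K(u\one_{A_j})$ on $A_j$. We claim that
\begin{equation}\label{far}
\|G^\far u\|_{C^P(A)}\le C[u],\qquad
[u]:=\sup_{j,\ t\ge\ell,\ l\le P}t^{1+\alpha}\Big|\int_0^{2\rho}k^{(l)}(t-\tau)u(\theta_j+\tau)\,d\tau\Big| .
\end{equation}
Summing over $j$ gives $\|K^\far u\|+\|K^\far u\|_{C^P(A)}\le C[u]$. So the solution of $L_2(y,p)=(K^\far u,0)$ has norm at most $C[u]$, and it satisfies
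\[
y=K^\far u+KB_2y+\Pi_{H-H(\theta_j)}p .
\]
For $\theta\in A_j$, the integrals defining the last two terms extend only over $\tau<\theta_j-\lambda$, by \eqref{flat}. Also $p$ is constant near $A_j$. We may thus differentiate under the integrals, and \eqref{far} follows from \eqref{kest} and \eqref{Pi}.

\medskip\noindent\emph{Step 5: an amplifier which ignores smooth signals.}
Let $\delta=\rho^{d_0+2}$ and $n_j(t)=\nu(\theta_j+t)\gamma(\theta_j)=1+O(t)$. We choose $a_j\in C_c^\infty(\rho,2\rho)$ such that
\begin{equation}\label{moments}
\int a_j(t)t^l\,dt=0\quad(l<P),\qquad
\delta\int a_j(t)n_j(t)k(t)\frac{(-t)^l}{l!}\,dt=c_{jl}\quad(l\le d_0).
\end{equation}
To do so, put $a_j(t)=\delta^{-1}\rho^{-\alpha-d_0}\tilde a_j(t/\rho)$. The second group of conditions becomes
\[
\int_1^2\tilde a_j(t)\,n_j(\rho t)\rho^{1-\alpha}k(\rho t)\frac{(-t)^l}{l!}\,dt=\rho^{d_0-l}c_{jl}.
\]
Here $n_j(\rho t)\rho^{1-\alpha}k(\rho t)\to t^{\alpha-1}/\Gamma(\alpha)$ as $\rho\to0$. Since $\alpha$ is not an integer, the functions $t^l$ $(l<P)$ and $t^{\alpha-1+l}$ $(l\le d_0)$ are linearly independent on $(1,2)$. So for small $\rho$ there are solutions $\tilde a_j$ that remain bounded in a fixed finite-dimensional subspace of $C_c^\infty(1,2)$. Thus
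\begin{equation}\label{asize}
\|a_j\|\le C\delta^{-1}\rho^{-\alpha-d_0}\le C\rho^{-Q}.
\end{equation}
For $r:A\to\R$ let $\cM r(\theta)=\sum_ja_j(\theta-\theta_j)r(\theta)v_j$. Define $B$ by $By=B_2y+\cM(\nu y)$. Since $\nu\dot\gamma=0$, the pair $(H,B)$ is a loop.

To prove that it is stable, give the bounded functions on $A$ the norm
\[
\|r\|_\sharp=\inf\big\{\|r_1\|_{C^P(A)}+\rho^{-Q}\|r_2\|:\ r=r_1+r_2\big\},\qquad\|r\|\le\|r\|_\sharp\le\rho^{-Q}\|r\| .
\]
The vanishing moments and Taylor's formula give $[\cM r_1]\le C\rho^{1-Q+P}\|r_1\|_{C^P(A)}$, and clearly $[\cM r_2]\le C\rho^{1-Q}\|r_2\|$. Hence $[\cM r]\le C\rho\|r\|_\sharp$. By \eqref{flat} and \eqref{asize}, $\|G^\near\cM r\|\le C\rho^{P-Q}\|r\|$. Together with \eqref{far}, this gives
\begin{equation}\label{gain}
\|G^\near\cM r\|_\sharp\le C\rho\|r\|,\qquad\|G\cM r\|_\sharp\le C\rho\|r\|_\sharp .
\end{equation}
Let $L$ be the operator of $(H,B)$. Given $Y\in\cY$, write $(y_2,p_2)=L_2^{-1}Y$. The equation $L(y,p)=Y$ is equivalent to
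\begin{equation}\label{closed}
(y,p)=(y_2,p_2)+L_2^{-1}(K\cM r,0),\qquad(I-G\cM)r=(\nu y_2)|_A ,
\end{equation}
and then $r=(\nu y)|_A$. By \eqref{gain}, $I-G\cM$ is inverted by its Neumann series when $\rho$ is small. So $(H,B)$ is stable.

\medskip\noindent\emph{Step 6: the response.}
Choose $\chi_i\in C_c^\infty(\operatorname{int}I_i)$ with $\chi_i\nu e_1=1$ on $[\theta_i,\theta_i+\ell/2]$. By linearity we may treat $q$ and $s$ separately. If $s=0$, then $(\nu y_2)|_A=\sum_iq_i\one_{A_i}$ by \eqref{trivial}. This function has $\sharp$-norm at most $\|q\|$. So $r=\sum_iq_i\one_{A_i}+O(\rho)\|q\|$, as required.

Now let $q=0$ and $\|s\|\le1$. Fix a probability density $\psi\in C_c^\infty(0,1)$, and for $\theta_j+t\in A_j$ put
\[
\psi_j(\theta_j+t)=\delta^{-1}\psi(t/\delta),\qquad b(\theta_j+t)=\psi(t/\delta)\gamma(\theta_j).
\]
Then $[bs]\le C\delta$. The function $r_0=G^\near(bs)$ satisfies $\|r_0\|\le C\delta^\alpha$ and
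\[
r_0(\theta_j+t)=\delta\,n_j(t)\big(k(t)\bar s_j+O(\delta\rho^{\alpha-2})\big)\qquad(\rho\le t\le2\rho).
\]
Let $\varphi$ be smooth on $[0,2\rho]$. Expanding $\varphi$ to order $d_0$ and using \eqref{moments} and \eqref{asize}, we get
\[
\int a_j(t)r_0(\theta_j+t)\varphi(t)\,dt=\bar s_j\sum_{l\le d_0}(-1)^lc_{jl}\varphi^{(l)}(0)+O(\rho+\delta\rho^{-d_0-1})\|\varphi\|_{C^{d_0+1}} .
\]
Note that $\delta\rho^{-d_0-1}=\rho$. Taking $\varphi=k^{(m)}(t'-\cdot)$ with $t'\ge\ell$ and $m\le P$ yields
\begin{equation}\label{write}
[\cM r_0]\le C,\qquad\|K^\far\cM r_0-\tilde Z\bar s\|\le C\rho .
\end{equation}
By \eqref{closed},
\[
(I-G\cM)(r-r_0)=G^\far(bs)+G^\near\cM r_0+G^\far\cM r_0 .
\]
By \eqref{far}, \eqref{gain} and \eqref{write}, the three terms on the right have $\sharp$-norms $O(\delta)$, $O(\rho)$ and $O(1)$. Therefore $\|r-G^\far\cM r_0\|\le C(\rho+\delta^\alpha)$. By \eqref{write} and \eqref{ideal}, applied to $L_2$, the function $G^\far\cM r_0$ differs on $A_i$ from $\sum_jW_{ij}\bar s_j$ by at most $\eta/2+C\rho$. This proves \eqref{response} for small $\rho$.
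\end{proof}

\section{Solutions of the initial value problem can be steered to a loop}\label{s.steer}

The state at time $0$ of the periodic solution $\gamma=KH$ is
\[
\xi_H(t)=\int_{-\infty}^0k(t-\tau)H(\tau)\,d\tau .
\]
We need a solution of \eqref{main} to reach a prescribed state near $\xi_H$, with a prescribed derivative with respect to $x_0$. We achieve this by changing the vector field only far from $\gamma$. The symbol $\partial_v$ denotes the derivative with respect to $x_0$ along a vector $v$.

\begin{proposition}[Steering]\label{steer}
Let $H$ be smooth and $1$-periodic, and let $h_0$ be a smooth vector field supported in $\{|x|<3\}$. Let $\zeta_0,\zeta_1\in C_c^\infty(0,\infty)$ be real and let $\eta>0$. Then there are a smooth bounded vector field $h_*$ equal to $h_0$ on $\{|x|\le3\}$, a point $x_*$, a vector $v\ne0$ and a time $T$ such that, for $h=h_*$,
\[
\|\Xi(x_*)-\xi_H-\zeta_0e_1\|_\cZ<\eta,\qquad\|\partial_v\Xi(x_*)-\zeta_1e_1\|_\cZ<\eta .
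\]
\end{proposition}

\begin{proof}
The solution will run along a distant track on which the vector field replays $H$. It is driven there by the memory of a force received in a strip near $x_*$.

Let $M\ge3$ bound $|h_0|$ and $|H|$. Take a cut-off function $0\le\chi\le1$ with bounded derivatives, equal to $1$ on $\{x^1\ge4,\ x^2\le M+1\}$ and supported in $\{x^1>3,\ x^2<M+2\}$. For $\kappa\ge1$ and $g\in C_c^\infty(2M+3,2M+4)$ put
\[
h_1(x)=h_0(x)+\chi(x)H(x^1/\kappa),\qquad h_*(x)=h_1(x)+g(x^2)e_1 .
\]
Then $|h_1|\le M$. Let $a_*=2M+5$ and $x_*=a_*e_2$. Define $\ell'<\ell$ by $a_*E(\ell')=2M+4$ and $a_*E(\ell)=2M+3$.

Let $x_0=ae_2$ with $a$ near $a_*$. Then $x^2(t)=aE(t)$ until the level $M+2$ is reached. Afterwards $x^2(t)\le aE(t)+M\le2M+2$. So $g$ acts only before time $\ell$, and $h_1$ only after it. For $t\ge\ell$,
\begin{equation}\label{driven}
x(t)=aE(t)e_2+\xi_a(t)e_1+\int_\ell^tk(t-\tau)h_1(x(\tau))\,d\tau,\qquad
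\xi_a(t):=\int_0^\ell k(t-\tau)g(aE(\tau))\,d\tau .
\end{equation}

We claim that, as $g$ varies, the pairs $(\xi_a,\partial_a\xi_a)|_{a=a_*}$ are dense in $\cZ_\ell\times\cZ_\ell$. The function $u(\tau)=g(a_*E(\tau))$ is an arbitrary element of $C_c^\infty(\ell',\ell)$, and $\partial_ag(aE)=-u'E/(a_*k)$ at $a=a_*$. If $(\mu_0,\mu_1)$ annihilates all the pairs, then
\[
a_*\Psi_{\mu_0}+(\Psi_{\mu_1}E/k)'=0
\]
on $(\ell',\ell)$, and hence on $(0,\ell)$ by analyticity. So $\Psi_{\mu_1}E/k$ extends analytically across $\tau=0$. But $E/k\sim\Gamma(\alpha)\tau^{1-\alpha}$, so this function vanishes at $0$ to a non-integer order unless $\Psi_{\mu_1}=0$. Thus $\Psi_{\mu_1}=\Psi_{\mu_0}=0$, and Lemma~\ref{runge} proves the claim.

Fix $t_1\ge M+5$ with $a_*E(t_1)\le1$. Let $T>t_1+1$ be an integer, let $0<\delta<1$ and $\kappa'\ge1$. Let $\chi_1$ be a smooth function equal to $1$ for $t\le T-\delta$ and to $0$ for $t\ge T$. By the claim we can choose $g$ so that $\xi_{a_*}$ and $\partial_a\xi_{a_*}$ approximate
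\[
\kappa t\chi_1(t)+\zeta_0(t-T)\qquad\text{and}\qquad\kappa'\zeta_1(t-T),
\]
respectively. We require both errors to be at most $1$ on $[\ell,\infty)$, and to have $\cZ$-norm less than $\eta/2$ after translation by $T$.

For $x_0=x_*$ and $t_1\le t\le T-\delta$, formula \eqref{driven} gives $x^2\le M+1$ and $|x^1-\kappa t|\le M+1$. Hence $h_1(x(t))=H(t)+O(1/\kappa)$ for these $t$. Since $E(T+t)=\int_T^\infty k(t+\tau)\,d\tau$ and $T$ is an integer,
\[
\Xi(x_*)-\xi_H-\xi_{a_*}(T+\cdot)e_1=\int_0^\infty k(\cdot+\tau)u_1(\tau)\,d\tau ,
\]
where $|u_1|\le a_*+2M$ everywhere and $u_1=O(1/\kappa)$ on $[\delta,T-t_1]$. By \eqref{Zest}, the first inequality of the proposition holds once $\kappa$ and $T$ are large and $\delta$ is small. This choice does not depend on $\kappa'$.

On $[\ell,T]$, the derivative $\partial_ax$ solves a linear Volterra equation with coefficient $Dh_1$ and with forcing bounded by $2$. So it is bounded independently of $\kappa'$ and $g$. By \eqref{Zest}, the same is true of $\|\partial_a\Xi-\kappa'\zeta_1e_1\|_\cZ$. The second inequality follows with $v=e_2/\kappa'$ and $\kappa'$ large.
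\end{proof}

\section{Planar FDEs generate arbitrary finite-dimensional dynamics}\label{s.univ}

A curve winding around the origin can display a point of $\R^n$ in each turn, through its radial positions in $n$ narrow sectors. We first make this precise. On $\R^n$ we use the maximum norm.

\begin{definition}\label{carry}
Fix $0<\eta<1/10$, smooth maps $\vartheta:\R^2\setminus\{0\}\to\R/\Z$ and $\varrho:\R^2\setminus\{0\}\to\R$, and disjoint open intervals $S_1,\dots,S_n\subset(0,1)$. Let $x$ be a curve in $\{1/2\le|x|\le2\}$, defined on $\R$ or on $(0,\infty)$. We say that $x$ \emph{carries} a sequence $(z_m)$ in $\R^n$, indexed by $m\in\Z$ or $m\ge0$ respectively, with \emph{clock} $t_p$, if $\|p\|<\eta$ and a continuous real lift of $\vartheta(x)$ satisfies
\[
|\vartheta(x(t_p(\theta)))-\theta|<\eta\ \text{ for all }\theta,\qquad
|\varrho(x(t))-z_m^i|<\eta\ \text{ whenever }\vartheta(x(t))\in m+S_i .
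\]
\end{definition}

\begin{theorem}[Universality of planar FDEs]\label{universal}
Let $\alpha\in(0,1)$. Let $D\subset\R^n$ be a closed cube and $F:\R^n\to\R^n$ a smooth map with $F(D)\subset\operatorname{int}D$. Let $z_*\in\operatorname{int}D$, let $w_*\in\R^n$ be a unit vector, and let $0<\eta<1/10$. Then there exist a smooth vector field $f_*$ on $\R^2$, a closed disc $\Delta$, data $\vartheta,\varrho,S_i$ as above, an open disc $V$, a vector $v$, a time $T$, and an affine map $z_0:V\to D$ with $|z_0-z_*|<\eta$ and $\partial_vz_0=w_*$, such that the following holds for every $f$ in a neighbourhood of $f_*$ in $C^2(\Delta)$.
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item For $x_0\in V$ the solution of \eqref{main} stays in $\Delta$ for all time, and $x(T+\cdot\,,x_0)$ carries the sequence in $D$ defined by $z_0=z_0(x_0)$ and
\begin{equation}\label{forward}
z_{m+1}=F(z_m)+R_m^+(z_0,\dots,z_m;x_0).
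\end{equation}
As a map into $\ell^\infty$, with the supremum norm on $z$, $R^+$ is $C^2$ with bounded derivatives, and $\|R^+\|,\|D_zR^+\|,\|\partial_vR^+\|\le\eta$.

\item There is a $C^1$ map $R:D^\Z\to\ell^\infty$ which commutes with the shift, such that $R_m(z)$ depends only on $(z_j)_{j\le m}$ and $\|R\|,\|DR\|\le\eta$. The set
\[
\Sigma=\{z\in D^\Z:\ z_{m+1}=F(z_m)+R_m(z)\text{ for all }m\}
\]
is compact in the product topology. Each $z\in\Sigma$ is carried by an entire solution $x_z$ with a clock $t^z$, and both depend continuously on $z$ in this topology. The shifted sequence $(z_{m+1})$ corresponds to $x_z(\cdot+t^z(1))$, with clock $t^z(\cdot+1)-t^z(1)$.

\item For $x_0\in V$ let $\Omega(x_0)$ be the set of pointwise limits of $(z_{m_j+m})_{m}$ with $m_j\to\infty$. Then $\Omega(x_0)\subset\Sigma$ and
\[
\omega(x_0)=\{x_z(\cdot+t):\ z\in\Omega(x_0),\ t\in\R\}.
\]

\item For $x_0\in V$ put $M_m=1+\max_{j\le m}|\partial_vz_j|$. There is a constant $C$ such that
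\[
|\partial_vz_m|\le C\sup_{t\le T+2m+2}|\partial_vx(t,x_0)|+\eta\sum_{l=0}^mM_l\qquad\text{for all }m\ge0 .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
We may assume that $\eta$ is less than the distance from $F(D)$ to $\partial D$.

\medskip\noindent\emph{Step 1: the vector field.}
Powers of linear forms span the polynomials. So $F$ is within $\eta/2$, in $C^1(D)$, of a map
\[
F_1(z)=\sum_{j=n+1}^Nd_j\,\sigma_j\Big(\sum_{i=1}^nc_j^i\,\sigma_i(z^i)\Big),\qquad c_j,d_j\in\R^n,\quad\sigma_1,\dots,\sigma_N\in C_c^\infty(\R).
\]
Here, on a large interval, $\sigma_i$ is the identity for $i\le n$ and $\sigma_j$ is a monomial for $j>n$. For $1\le i\le n<j\le N$ and $m\in\Z$ put
\[
W_{j+mN,\,i+mN}=c_j^i,\qquad W_{i+(m+1)N,\,j+mN}=d_j^i ,
\]
and let all other weights be zero. Apply Proposition~\ref{linear} with a small tolerance $\eta_1$. Constants in $O(\eta_1)$ will depend only on $D$ and on the data defining $F_1$.

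For a function $r$ on $A$, let $\sigma(r)$ be the function equal to $\sigma_j(r)$ on $A_j+\Z$. For small $\eps>0$ define
\[
h_0\big((1+r)\gamma(\theta)\big)=H(\theta)+rB(\theta)\gamma(\theta)+\eps\,b(\theta)\sigma_j(r/\eps)\qquad(|r|\le1/2),
\]
where $j$ is the index with $\theta\in A_j+\Z$, and the last term is zero for $\theta\notin A$. Extend $h_0$ smoothly, with support in $\{|x|<3\}$. Let $\vartheta=\theta$ and $\varrho=r/\eps$ in these coordinates, and let $S_i$ be the open middle third of $A_i$.

Apply Proposition~\ref{steer} with $\zeta_0=\eps\sum_{i\le n}z_*^i\chi_i$, $\zeta_1=\eps\sum_{i\le n}w_*^i\chi_i$ and tolerance $\eps^2$. Let $f_*=h_*-\mathrm{id}$. Let $\Delta$ contain $\{|x|\le3\}$ and $x([0,T],x_*)$ in its interior. Let $z_0$ be affine with $z_0(x_*)=z_*$ and $\partial_vz_0=w_*$, and put
\[
\zeta(x_0)=\eps^{-1}(\Xi(x_0)-\xi_H).
\]
Choose a disc $V$ around $x_*$ and a neighbourhood of $f_*$ so small that $z_0$ has the stated properties, the solutions stay in $\Delta$ up to time $T$, $\|f-f_*\|_{C^2(\Delta)}<\eps^2$, and
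\begin{equation}\label{entry}
\zeta(x_0)-\sum_{i\le n}z_0^i(x_0)\chi_ie_1\ \text{ and its derivative $\partial_v$ have $\cZ$-norm less than }\eps\ \text{ on }V .
\end{equation}

\noindent\emph{Step 2: the rescaled equation.}
We treat two cases together. In the entire case let $J=\R$, $\zeta=0$ and $q=0$, and look for a solution with $x(t_{\eps p}(\theta))=\gamma(\theta)+\eps y(\theta)$. In the forward case let $J=(0,\infty)$, $\zeta=\zeta(x_0)$ and $q=(z_0(x_0),0)\in\R^N$, and look for a solution with
\begin{equation}\label{ansatz}
x(T+t_{\eps p}(\theta),x_0)=\gamma(\theta)+\eps y(\theta)\qquad(\theta>0).
\end{equation}
The functions $y,p,\zeta$ are extended by zero outside $J$; causal linear operators preserve this condition. Put $\mathcal N(y)=\eps^{-1}(h(\gamma+\eps y)-H)$. Both $x=Kh(x)$ and \eqref{restart} become
\begin{equation}\label{scaled}
y=\eps^{-1}(K_{\eps p}-K)H+K_{\eps p}(\one_J\mathcal N(y))+\zeta\circ t_{\eps p}.
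\end{equation}
We add the phase conditions $\Im y(m)=0$.

At the point $\gamma(\theta)+\eps y$ we have $\vartheta=\theta+O(\eps)$ and $\varrho=\nu(\theta)y+O(\eps)$, and both are smooth in $(\theta,y,\eps)$ up to $\eps=0$. Hence $\mathcal N(y)\to By+b\sigma(\nu y)$ as $\eps\to0$, in $C^1$ on bounded sets. Since $|t_{\eps p}(\theta)-\theta|\le\eps\|p\|\,|\theta|$, the weights in the norm of $\cZ$ show that $(\zeta,p)\mapsto\zeta\circ t_{\eps p}-\zeta$ is a $C^2$ map into the bounded functions, which tends to zero in $C^1$ on bounded sets. Finally, $K_p$ is smooth in $p$. So with $Y=(y,p)$, equation \eqref{scaled} and the phase conditions are equivalent to
\begin{equation}\label{system}
LY=\big(K(bs)+\zeta+\cE(Y,\zeta),\,0\big),\qquad s=\one_J\,\sigma(\nu y)\ \text{ on }A .
\end{equation}
Here $\cE$ is causal in $Y$. On bounded sets it is $C^2$ with bounded derivatives, and it tends to zero in $C^1$ as $\eps\to0$, uniformly for the admitted $f$.

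Consider the first equation of \eqref{system} for a given $s$ which vanishes outside $J$ and satisfies $\|s\|\le1+\max_j\|\sigma_j\|$. Fix a closed ball $\mathcal B\subset\cY$ about $0$, independent of $\eps$, whose radius exceeds $1+\|L^{-1}(K(bs)+\zeta,0)\|$ for all such $s$ and $\zeta$. For small $\eps$, the contraction principle gives a unique solution $Y(s,x_0)\in\mathcal B$. It is causal and $C^2$. As a function of $(s,\zeta)$ it differs from $L^{-1}(K(bs)+\zeta,0)$ by $o(1)$ in $C^1$. By \eqref{response} and \eqref{entry}, if $\eps$ is small enough,
\begin{equation}\label{read}
\nu y=\sum_jW_{ij}\bar s_j+q_i+\cR(s,x_0)\ \text{ on }A_i,\qquad
\|\cR\|,\ \|D_s\cR\|,\ \|\partial_v\cR\|=O(\eta_1).
\end{equation}

\noindent\emph{Step 3: reduction to a recurrence.}
For $i\le n$, let $z_m^i$ denote the value of $\sum_jW_{i+mN,j}\bar s_j+q_{i+mN}$. In the forward case this agrees with $z_0(x_0)$ for $m=0$. The second equation of \eqref{system} is equivalent to the following system, in which $1\le i\le n<j\le N$:
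\begin{align}
s&=\sigma_i\big(z_m^i+\cR(s,x_0)\big)&&\text{on }A_i+m,\label{l1}\\
s&=\sigma_j\Big(\sum_{i\le n}c_j^i\bar s_{i+mN}+\cR(s,x_0)\Big)&&\text{on }A_j+m,\label{l2}\\
z_{m+1}&=\sum_{j=n+1}^Nd_j\bar s_{j+mN}.\label{l3}
\end{align}
Regard $z$ as a given bounded sequence, and substitute \eqref{l1} into the averages in \eqref{l2}. This gives a fixed point problem for $s$ with Lipschitz constant $O(\eta_1)$. Its unique solution $s(z,x_0)$ is $C^2$ with bounded derivatives, and on $(-\infty,m+1]$ it depends only on $x_0$ and $(z_l)_{l\le m}$. This solution and its derivatives $D_z$, $\partial_v$ differ by $O(\eta_1)$ from those obtained with $\cR=0$. For $\cR=0$ the right-hand side of \eqref{l3} is $F_1(z_m)$.

We define $R_m^+$ in the forward case, and $R_m$ in the entire case, as the right-hand side of \eqref{l3} minus $F(z_m)$. For small $\eta_1$ they satisfy the stated bounds. We have shown that the solutions $Y\in\mathcal B$ of \eqref{system} correspond bijectively to the bounded solutions $z$ of the recurrence.

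In the forward case, \eqref{forward} has exactly one solution, and it stays in $D$. The corresponding $Y$ yields a solution of \eqref{restart}, which is $x(T+\cdot\,,x_0)$ by uniqueness. In both cases $\vartheta=\theta+O(\eps)$ along the solution, so $\vartheta\in m+S_i$ implies $\theta\in A_i+m$. There $\varrho=\nu y+O(\eps)=z_m^i+O(\eta_1)$. So the solution carries $z$, with clock $t_{\eps p}$. This proves (i). It also defines $x_z$ and $t^z$, and their behaviour under the shift follows from uniqueness.

\medskip\noindent\emph{Step 4: compactness.}
By \eqref{scaled}, the first components of the solutions $Y\in\mathcal B$ are uniformly equicontinuous on $J$. Take a sequence of solutions of the entire problem, or a sequence of translates $Y(m_j+\cdot)$, $m_j\to\infty$, of a forward solution. A subsequence converges locally uniformly. The limit lies in $\mathcal B$ and solves the entire problem, by dominated convergence and because $\zeta(t)\to0$ as $t\to\infty$. By \eqref{l3}, the associated sequences $z$ converge pointwise to the sequence associated with the limit. Since $z$ determines $Y$, this proves the compactness and continuity statements in (ii), and it proves (iii).

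\medskip\noindent\emph{Step 5: derivatives.}
By causality, $|\partial_vy|+|\partial_vp|\le C'M_m$ on $(m,m+1]$, with $C'$ independent of $\eps$. Apply $\varrho$ to \eqref{ansatz}, differentiate along $v$, and use \eqref{read}. For $\theta\in A_i+m$ and $t=T+t_{\eps p}(\theta)$ we obtain, for small $\eps$,
\[
\partial_vz_m^i+O(\eta_1)M_m=D\varrho(x(t))\,\partial_vx(t,x_0)+\eps\,\frac{d}{dt}\varrho(x(t))\int_0^\theta\partial_vp .
\]
Along the solution, $\varrho$ is bounded independently of $\eps$, and the length of $A_i$ does not depend on $\eps$. By the mean value theorem there is $\theta\in A_i+m$ at which $\frac d{dt}\varrho(x(t))$ is bounded independently of $\eps$. At this point the last term is $O(\eps)\sum_{l\le m}M_l$. This gives (iv).
\end{proof}

\section{Planar FDEs have strange attractors}\label{s.chaos}

Let $\Phi$ be a smooth diffeomorphism of a closed manifold. By a \emph{hyperbolic strange attractor} we mean a compact, topologically transitive hyperbolic set $\Lambda$ with unstable bundle $E^u\ne0$, such that $\Lambda=\bigcap_{m\ge0}\Phi^m(U_0)$ for a compact set $U_0$ with $\Phi(U_0)\subset\operatorname{int}U_0$. Examples are the Smale--Williams solenoid, the Plykin attractor, and a torus with a hyperbolic automorphism.

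We use the following standard facts \cite{KH}. The map $\Phi|_\Lambda$ is expansive, and every sufficiently accurate pseudo-orbit in $\Lambda$ is uniformly close to an orbit in $\Lambda$. It has positive topological entropy and infinitely many periodic orbits, and the stable set of each of them is dense in $\Lambda$. Some forward orbit accumulates at every point of $\Lambda$.

\begin{theorem}[Every hyperbolic strange attractor occurs in the plane]\label{chaos}
Let $\alpha\in(0,1)$ and let $\Lambda$ be a hyperbolic strange attractor of $\Phi$. There exist a polynomial vector field $f$ on $\R^2$ with $\langle f(x),x\rangle\le C-|x|^2$, an open disc $V\subset\R^2$, a compact invariant set $\cA$ of entire solutions and a number $c>0$ with the following properties.
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item The translation flow on $\cA$ is topologically conjugate to a suspension of $\Phi|_\Lambda$ with a positive continuous roof function.
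\item For every $x_0\in V$ the solution of \eqref{main} is bounded, $\omega(x_0)\subset\cA$, and
\[
\limsup_{t\to\infty}\frac1t\log\|D_{x_0}x(t,x_0)\|\ge c .
\]
\item Every $x_0\in V$ is a limit of points $x_0'$ with $\sup_{t\ge0}|x(t,x_0')-x(t,x_0)|\ge c$.
\item If $\dim E^u=1$, then $\omega(x_0)=\cA$ for Lebesgue almost every $x_0\in V$. Moreover, each periodic orbit in $\cA$ equals $\omega(x_0)$ for a dense set of $x_0\in V$.
\end{enumerate}
Every vector field that is sufficiently $C^2$-close to $f$ on a certain closed disc also has a set $\cA$ with the properties (i)--(iv), for the same $V$.
\end{theorem}

\begin{proof}
Embed the manifold in some $\R^n$ and let $\pi$ be the projection of a tubular neighbourhood. Let $F$ be a compactly supported smooth map equal to $\Phi\circ\pi$ near the manifold, and let $D$ be a cube containing the range of $F$ in its interior. Adding the normal bundle to the stable bundle, we get a $DF$-invariant splitting $\R^n=E^u\oplus E^s$ over $\Lambda$. Choose adapted norms
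\[
|w|_*=\max(|w^u|_*,|w^s|_*)
\]
in which $DF$ expands $E^u$ by a factor of at least $\mu_0>1$ and has norm at most $\mu_0^{-1}$ on $E^s$. Extend the splitting and the norms continuously to a neighbourhood of $\Lambda$. Fix $1<\mu<\mu_0$.

We choose small numbers $\delta_0\gg\delta\gg\eta$ in this order, with $\eta\le\delta^2$. Below, $o(1)$ denotes quantities that tend to zero with $\delta$, uniformly in everything else. Let $U$ be a compact neighbourhood of $\Lambda$ in $\R^n$, within distance $\delta^2$ of $\Lambda$, with $F(U)\subset\operatorname{int}U$. A thin tube over $\Phi^m(U_0)$ with $m$ large will do.

Apply Theorem~\ref{universal} with $z_*\in\Lambda$ and $w_*\in E^u(z_*)$. For small $\eta$, all the sequences \eqref{forward} stay in $U$. We shall prove (i)--(iv) for every $f$ in the resulting neighbourhood of $f_*$. Its interior contains polynomial fields of the required kind: approximate $f_*$ in $C^2(\Delta)$ by a polynomial, and subtract $(|x|/2r)^{2m}x$, where $\Delta\subset\{|x|\le r\}$ and $m$ is large.

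\medskip\noindent(i) Let $\lambda\in\Lambda$ and write $z_m=\Phi^m\lambda+w_m$. The recurrence defining $\Sigma$ becomes
\[
w_{m+1}-DF(\Phi^m\lambda)w_m=\big[F(z_m)-F(\Phi^m\lambda)-DF(\Phi^m\lambda)w_m\big]+R_m(z).
\]
The operator on the left has an inverse on $\ell^\infty(\Z,\R^n)$ which is bounded uniformly in $\lambda$; one sums the stable components forward and the unstable ones backward. On $\{\|w\|\le\delta_0\}$ the right-hand side has Lipschitz constant $O(\delta_0+\eta)$, and at $w=0$ its norm is at most $\eta$. So there is exactly one $z(\lambda)\in\Sigma$ with
\begin{equation}\label{shadow}
|z_m(\lambda)-\Phi^m\lambda|\le\delta_0\qquad\text{for all }m\in\Z ,
\end{equation}
and these distances are in fact $O(\eta)$. In particular $z(\lambda)\in\Sigma_U:=\Sigma\cap U^\Z$.

The map $\lambda\mapsto z(\lambda)$ is injective by expansivity. Every $z\in\Sigma_U$ is within $\delta^2$ of an $O(\delta^2)$-pseudo-orbit in $\Lambda$, so by shadowing the map is onto $\Sigma_U$. Its graph is defined by \eqref{shadow} and is therefore closed. Hence it is a homeomorphism $\Lambda\to\Sigma_U$ which conjugates $\Phi$ to the shift.

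Write $x_\lambda$ and $t^\lambda$ for the solution and the clock of $z(\lambda)$, and put
\[
\cA=\{x_\lambda(\cdot+t):\ \lambda\in\Lambda,\ t\in\R\}.
\]
By Theorem~\ref{universal}(ii), $(\lambda,t)\mapsto x_\lambda(\cdot+t)$ induces a continuous map from the suspension with roof $t^\lambda(1)$ onto $\cA$, and this map intertwines the flows. It remains to show that it is injective.

Suppose that $x_{\lambda'}=x_\lambda(\cdot+t)$. By Definition~\ref{carry}, $t=t^\lambda(\theta)$ with $\theta$ within $2\eta$ of an integer $m$. Replacing $\lambda$ by $\Phi^m\lambda$, we may assume that $m=0$. Then the lifts of $\vartheta$ along the two curves agree, so $\|z(\lambda)-z(\lambda')\|\le2\eta$. By expansivity $\lambda=\lambda'$. The lift of $\vartheta(x_\lambda)$ is now invariant under translation by $t$. It is unbounded, so $t=0$.

\medskip\noindent(ii) Boundedness and $\omega(x_0)\subset\cA$ follow from Theorem~\ref{universal}(i) and (iii), since $\Omega(x_0)\subset\Sigma_U$. Let $w_m=\partial_vz_m$. Then $w_0=w_*$, and by \eqref{forward}
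\begin{equation}\label{var}
|w_{m+1}-DF(z_m)w_m|\le o(1)\max_{j\le m}|w_j| .
\end{equation}
Measure $w_m$ in the splitting and the norm at $z_m$. We claim that for all $m\ge0$
\begin{equation}\label{cone}
|w_m^s|_*\le\tfrac12|w_m^u|_*,\qquad|w_{m+1}|_*\ge\mu|w_m|_* .
\end{equation}
The first inequality holds for $m=0$. Suppose that it holds for $m$ and that the norms increase up to the index $m$. Then the error in \eqref{var} is $o(1)|w_m|_*$. Hence
\[
|w_{m+1}^u|_*\ge(\mu_0-o(1))|w_m|_*,\qquad|w_{m+1}^s|_*\le\big(\tfrac1{2\mu_0}+o(1)\big)|w_m|_* ,
\]
and \eqref{cone} follows by induction.

In particular $\sum_{l\le m}M_l\le C_1|w_m|$, with $C_1$ independent of $\eta$. For small $\eta$, Theorem~\ref{universal}(iv) therefore gives
\[
\sup_{t\le T+2m+2}|\partial_vx(t,x_0)|\ge c_1\mu^m
\]
with some $c_1>0$. So the upper limit in (ii) is at least $\frac12\log\mu$.

\medskip\noindent(iii) Let $x_0'=x_0+av$ with $a\ne0$ small. The differences $z_m(x_0')-z_m(x_0)$ start at $aw_*$, and they satisfy \eqref{var} as long as their size is at most $\delta$. By the proof of \eqref{cone} they grow exponentially until they exceed $\delta$. On the other hand, suppose that the two solutions stay within distance $c$ of each other, where $c$ is small in terms of $\eta,\vartheta,\varrho$ and the $S_i$. When the angle of the first is at the midpoint of $m+S_i$, the angle of the second lies in $m+S_i$. Definition~\ref{carry} then gives $|z_m(x_0')-z_m(x_0)|<3\eta<\delta$ for all $m\ge1$, a contradiction.

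\medskip\noindent(iv) We first bound the distortion. Let $u_m=\partial_v^2z_m$ and $\mu_m=|w_{m+1}|_*/|w_m|_*\ge\mu$. Since $\dim E^u=1$, the adapted norm of $DF(z_m)$ is $\mu_m+o(1)$. Differentiating \eqref{forward} twice gives
\[
|u_{m+1}|_*\le(\mu_m+o(1))\max_{j\le m}|u_j|_*+C|w_m|_*^2,\qquad u_0=0 .
\]
As $\mu_m^2-\mu_m\ge\mu^2-\mu>0$, induction gives $|u_m|_*\le C_2|w_m|_*^2$ for a large constant $C_2$. So $1/|w_m|$ is Lipschitz along $v$, uniformly in $m$. Hence there is $c_2>0$ such that, for $x_0\in V$ and large $m$, $|w_m|$ stays within a factor $2$ of $|w_m(x_0)|$ on the segment
\[
I=\{x_0+av:\ |a|\le c_2/|w_m(x_0)|\}.
\]
These segments shrink to $x_0$ as $m\to\infty$. By \eqref{cone} there is $m_1$, independent of $x_0$ and $m$, such that both halves of the curve $z_{m'}(I)$, $m'=m+m_1$, have length at least $1$.

For $\lambda\in\Lambda$ consider the box $\mathcal Q(\lambda)=\{\lambda+w:|w|_*\le\delta\}$, with the splitting and the norm at $\lambda$. We say that an arc in the box \emph{crosses} it if it joins the two faces $|w^u|_*=\delta$. Suppose that $|z_{m'}(x_0)-\lambda|\le2\delta^2$. By the first inequality of \eqref{cone}, some subsegment $I_0\subset I$ is mapped by $z_{m'}$ to an arc which crosses $\mathcal Q(\lambda)$. If $z_j=\lambda+w\in\mathcal Q(\lambda)$, then
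\[
z_{j+1}=\Phi\lambda+DF(\lambda)w+O(\delta^2).
\]
So the next image of a crossing arc contains an arc which crosses $\mathcal Q(\Phi\lambda)$. By induction we obtain closed segments $I\supset I_0\supset I_1\supset\cdots$ such that
\begin{equation}\label{track}
z_{m'+j}(I_j)\text{ crosses }\mathcal Q(\Phi^j\lambda),\qquad|I_j|\ge\kappa_j|I| .
\end{equation}
Here $\kappa_j>0$ does not depend on $x_0$, $m$ or $\lambda$. Indeed, a crossing arc has length bounded below, and $|w_{m'+j}|\le C^{m_1+j}|w_m(x_0)|$ on $I$.

Given a periodic orbit of $\Phi|_\Lambda$, choose $\lambda$ in its stable set, and take $x_0'\in\bigcap_jI_j$. By \eqref{track} and the uniqueness in \eqref{shadow}, $\Omega(x_0')$ is the corresponding periodic orbit in $\Sigma_U$. Since $x_0'$ is arbitrarily close to $x_0$, this proves the second assertion of (iv).

Finally, let the forward orbit of $\lambda_*$ accumulate at every point of $\Lambda$. For $l\ge1$ let $G_l$ be the open set of $x_0\in V$ such that, for some $m\ge l$,
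\[
|z_{m+j}(x_0)-\Phi^j\lambda_*|<\delta_0\qquad\text{for all }|j|\le l .
\]
Choose a finite $\delta^2$-dense subset of $\Lambda$ on the forward orbit of $\lambda_*$. There is $j_l$ such that the orbit of each of these finitely many points, within its first $j_l$ steps, follows $(\Phi^j\lambda_*)_{|j|\le l}$ to within $\delta_0/2$. Take $\lambda$ in \eqref{track} from this finite set. Then $I_{j_l}\subset G_l$. So $G_l$ occupies a proportion of at least $\kappa_{j_l}$ of arbitrarily short segments parallel to $v$ and centred at any point of $V$. By the Lebesgue density theorem on lines and Fubini's theorem, $G_l$ has full measure in $V$.

For $x_0\in\bigcap_lG_l$, the uniqueness in \eqref{shadow} gives $z(\lambda_*)\in\Omega(x_0)$. The set $\Omega(x_0)$ is closed and invariant under the shift, so it equals $\Sigma_U$. Therefore $\omega(x_0)=\cA$.
\end{proof}

\begin{corollary}[No fractional Poincar\'e--Bendixson theorem]\label{cor}
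For every $\alpha\in(0,1)$ and $n\ge2$ there are a polynomial vector field on $\R^2$ and an open disc $V$ with the following property. For almost every $x_0\in V$, the solution of \eqref{main} is bounded and has a positive Lyapunov exponent, and $\omega(x_0)$ is homeomorphic to a closed manifold of dimension $n+1$. This limit set contains no equilibrium, contains infinitely many periodic orbits, and has positive topological entropy.
\end{corollary}

\begin{proof}
The companion matrix of the Pisot polynomial $X^n-X^{n-1}-\dots-X-1$ defines a hyperbolic automorphism of the $n$-torus with $\dim E^u=1$. Apply Theorem~\ref{chaos}.
\end{proof}

\begin{remark}
(i) The total order of these systems is $2\alpha$, which can be any number in $(0,2)$. Adjoining the equation ${}^{C\!}D_{0+}^\alpha x^3=-x^3$ for a third coordinate $x^3$ gives chaotic three-dimensional systems of total order $3\alpha$. So the conjecture of \cite{DD} also fails in dimension three.

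(ii) A polynomial ordinary differential equation in the plane has finitely many limit cycles, by the theorem of \'Ecalle and Ilyashenko. By Theorem~\ref{chaos}(iv), a polynomial planar FDE can robustly have infinitely many periodic orbits, each of which is the limit set of solutions of \eqref{main}.

(iii) The proof gives no bound on the degree of $f$, and the disc $V$ may be small. The results say nothing about particular models such as the fractional Lorenz system. Dynamics which is not hyperbolic is realized only in the approximate sense of Theorem~\ref{universal}.
\end{remark}

\begin{thebibliography}{99}
\small
\bibitem{BP} S.~Bhalekar and M.~Patil, Singular points in the solution trajectories of fractional order dynamical systems, \emph{Chaos} 28 (2018), 113123.
\bibitem{Bu} C.~Bucur, Local density of Caputo-stationary functions in the space of smooth functions, \emph{ESAIM Control Optim. Calc. Var.} 23 (2017), 1361--1380.
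\bibitem{CT} N.D.~Cong and H.T.~Tuan, Generation of nonlocal fractional dynamical systems by fractional differential equations, \emph{J. Integral Equations Appl.} 29 (2017), 585--608; arXiv:1605.00087.
\bibitem{DD} A.S.~Deshpande and V.~Daftardar-Gejji, On disappearance of chaos in fractional systems, \emph{Chaos Solitons Fractals} 102 (2017), 119--126.
\bibitem{Di} K.~Diethelm, \emph{The Analysis of Fractional Differential Equations}, Springer, 2010.
\bibitem{DSV} S.~Dipierro, O.~Savin and E.~Valdinoci, All functions are locally $s$-harmonic up to a small error, \emph{J. Eur. Math. Soc.} 19 (2017), 957--966.
\bibitem{DK1} T.S.~Doan and P.E.~Kloeden, Semi-dynamical systems generated by autonomous Caputo fractional differential equations, \emph{Vietnam J. Math.} 49 (2021), 1305--1315.
\bibitem{DK2} T.S.~Doan and P.E.~Kloeden, Attractors of Caputo fractional differential equations with triangular vector fields, arXiv:2108.11715.
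\bibitem{Ed} M.~Edelman, On fractional Eulerian numbers and equivalence of maps with long term power-law memory (integral Volterra equations of the second kind) to Gr\"unvald--Letnikov fractional difference (differential) equations, arXiv:1410.6864.
\bibitem{FLLX} Y.~Feng, L.~Li, J.-G.~Liu and X.~Xu, Continuous and discrete one dimensional autonomous fractional ODEs, arXiv:1703.02636.
\bibitem{GSU} T.~Ghosh, M.~Salo and G.~Uhlmann, The Calder\'on problem for the fractional Schr\"odinger equation, \emph{Anal. PDE} 13 (2020), 455--475.
\bibitem{GKMR} R.~Gorenflo, A.A.~Kilbas, F.~Mainardi and S.V.~Rogosin, \emph{Mittag-Leffler Functions, Related Topics and Applications}, Springer, 2014.
\bibitem{GG} I.~Grigorenko and E.~Grigorenko, Chaotic dynamics of the fractional Lorenz system, \emph{Phys. Rev. Lett.} 91 (2003), 034101.
\bibitem{GLS} G.~Gripenberg, S.-O.~Londen and O.~Staffans, \emph{Volterra Integral and Functional Equations}, Cambridge University Press, 1990.
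\bibitem{Ha} P.-E.~Haacker, R.I.~Leine, R.~Chaudhary, K.~Diethelm, A.~Schmidt and S.~Hashemishahraki, Hill-type stability analysis of periodic solutions of fractional-order differential equations, arXiv:2509.24639.
\bibitem{HLQ} T.T.~Hartley, C.F.~Lorenzo and H.K.~Qammer, Chaos in a fractional order Chua's system, \emph{IEEE Trans. Circuits Syst. I} 42 (1995), 485--490.
\bibitem{KH} A.~Katok and B.~Hasselblatt, \emph{Introduction to the Modern Theory of Dynamical Systems}, Cambridge University Press, 1995.
\bibitem{Kl} P.E.~Kloeden, Caputo dynamical systems, \emph{Trans. A. Razmadze Math. Inst.} 180 (2026), 161--166.
\bibitem{MF} R.K.~Miller and A.~Feldstein, Smoothness of solutions of Volterra integral equations with weakly singular kernels, \emph{SIAM J. Math. Anal.} 2 (1971), 242--258.
\bibitem{Po} P.~Pol\'a\v cik, High-dimensional $\omega$-limit sets and chaos in scalar parabolic equations, \emph{J. Differential Equations} 119 (1995), 24--53.
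\bibitem{Ta} M.S.~Tavazoei, Fractional order chaotic systems: history, achievements, applications, and future challenges, \emph{Eur. Phys. J. Special Topics} 229 (2020), doi:10.1140/epjst/e2020-900238-8.
\bibitem{Va} S.A.~Vakulenko, Dissipative systems generating any structurally stable chaos, \emph{Adv. Differential Equations} 5 (2000), 1139--1178.
\end{thebibliography}

\end{document}
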